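\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=2cm]{geometry}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{problem}{Stabilization Problem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}
\titleformat{\section}[block]{\filcenter\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0em}{}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large The monodromy of surface singularities: two stabilizations are enough}
\end{center}
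\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.} We give a universal bound for the number of stabilizations needed to kill a homologically trivial product of Dehn twists on a simply connected $4$-manifold, under a condition on the spheres that holds for vanishing cycles. For Milnor fibres with $b^+\geq 2$ the bound is two, and this is optimal.
\end{quote}

\section*{Introduction}

Let $X$ be a compact, oriented, simply connected smooth $4$-manifold whose boundary is connected or empty, and let $\Mod(X)=\pi_0\mathrm{Diff}(X,\partial X)$. Call $\varphi\in\Mod(X)$ \emph{homologically trivial} if its extension by the identity to the double $DX$ acts trivially on $H_2(DX;\Q)$. If $\partial X$ is empty or a rational homology sphere, this just says that $\varphi$ acts trivially on $H_2(X)$. By work of Kreck and Quinn, extended to manifolds with boundary by Saeki and Orson--Powell, these are exactly the classes that become trivial after sufficiently many \emph{stabilizations}, i.e., connected sums with $S^2\times S^2$. See~\cite{OP} and the references there. The proof gives no control over their number.

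\begin{problem}
How many stabilizations are needed to kill a homologically trivial diffeomorphism?
\end{problem}

One is not always enough (Lin~\cite{Lin}), and neither are two (Kang, Park and Taniguchi~\cite{KPT}). In the positive direction, Auckly, Kim, Melvin, Ruberman and Schwartz~\cite{AKMRS} show that in a closed~$X$, two homologous non-characteristic spheres with simply connected complements are isotopic after one stabilization. This kills the quotient of the Dehn twists along two such spheres.

Many of the known exotic diffeomorphisms are much longer products of Dehn twists, which arise as monodromy of complex surfaces. The basic example is the boundary twist of the Milnor fibre of a weighted homogeneous singularity; see Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM1}, \cite{KLMM2}, \cite{KLMM3}, and also~\cite{ME}. We know of no earlier bound for these examples that is independent of the singularity. The purpose of this note is to solve the problem for such products.

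Let $L(X)\subset H_2(X;\Z)$ be the lattice of classes of even square, and let $U$ be the hyperbolic plane. An embedded sphere $S\subset X$ with $S\cdot S=\pm2$ is \emph{admissible} if $X\setminus S$ is simply connected and $S\cdot L(X)=\Z$. A homologically trivial product of Dehn twists along $(-2)$-spheres has a \emph{spin number}, introduced in~\cite{KLMM3}, which depends only on the classes of the spheres. We need only its parity; see~\ref{ssec:spin}.

\begin{main}
Let $\varphi\in\Mod(X)$ be a homologically trivial product of Dehn twists along admissible $(-2)$-spheres.
\begin{enumerate}
\item[\textup{(1)}] After four stabilizations, $\varphi$ is trivial.
\item[\textup{(2)}] If $L(X)\supset U^2$ then $\varphi$ is trivial after two stabilizations.
\item[\textup{(3)}] Assume that $L(X)\supset U^3$ and that every $\alpha\in L(X)$ with $\alpha\cdot\alpha=-2$ and $\alpha\cdot L(X)=\Z$ is the class of an admissible sphere. Then $\varphi^2$ is trivial after one stabilization, and so is $\varphi$ if its spin number is even.
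\end{enumerate}
\end{main}

For singularities this gives the following.

\begin{cor}
Let $M$ be the Milnor fibre of an isolated hypersurface singularity in $\mathbb{C}^3$, with $b^+(M)\geq2$. Every homologically trivial element $\varphi$ of the monodromy group in $\Mod(M)$ is trivial after two stabilizations. If $H_2(M)\supset U^3$ then $\varphi^2$ is trivial after one stabilization, and so is $\varphi$ if its spin number is even.
\end{cor}

The proof uses no gauge theory. After a stabilization, Dehn twists become words in the diffeomorphisms constructed by Wall~\cite{Wall}, and we bound the relations among these by algebraic means. The algebra is a form of surjective stability for~$K_2$, in the tradition of Dennis, Stein and Vaserstein, and of Petrov for general quadratic forms. We prove the version we need directly. We do not know whether $U^3$ can be replaced by $U^2$ in~(3), and we say nothing about diffeomorphisms that are not products of Dehn twists. The last section explains why the bound in~(2) cannot be lowered.

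\section{Wall systems}

\subsection{}\label{ssec:lattices}
Let $V$ be a nondegenerate quadratic space over~$\Q$, with $q(x)=(x,x)/2$. A \emph{lattice} is a finitely generated subgroup $N\subset V$ with $q(N)\subset\Z$; it may be degenerate. A sequence $x_1,\dots,x_k$ in $N$ is \emph{unimodular} if pairing with it maps $N$ onto~$\Z^k$. A unimodular vector $x$ is a \emph{root} of $N$ if $q(x)=1$, and a \emph{null vector} if $q(x)=0$. A \emph{null sequence} is a unimodular sequence that spans a totally isotropic sublattice, and we call its span a \emph{null sublattice}. A hyperbolic plane has a basis $a,b$ with $q(a)=q(b)=0$ and $(a,b)=-1$.

If $N\supset U^2$ then $N$ is spanned by its roots. Indeed, $U^2\cong(M_2(\Z),\det)$ is spanned by $\SL_2(\Z)$, and for $\lambda\perp U^2$ the vector $\lambda+a+kb$ is a root for a suitable~$k$.

We write $s_\alpha$ for the reflection in~$\alpha$. For $q(u)=0$ and $v\perp u$ we have the Eichler transvection
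\[
E_u(v)\colon x\mapsto x+(x,u)v-(x,v)u-q(v)(x,u)u ,
\]
which is additive in $v$ and depends only on $v$ modulo~$u$. The next lemma is Eichler's criterion.

\begin{lemma}\label{lem:eichler}
Let $N$ be a lattice containing orthogonal hyperbolic planes $U_1=\langle a,b\rangle$ and~$U_2$. Let $x,x'\in V$ satisfy $q(x)=q(x')$, $x-x'\in N$ and $(x,N)=(x',N)=\Z$. Then $x$ is mapped to $x'$ by a product of transvections $E_a(v)$ and $E_b(v)$ with $v\in N\cap U_1^\perp$.
\end{lemma}

\begin{proof}
These transvections preserve the hypotheses. Those with $v\in U_2$ give the elementary row and column operations on $U_1\oplus U_2\cong M_2(\Z)$, so we may assume $x,x'\perp U_1$. If $(x,v)=1$ then $E_a(v)x=x-a$, and in the same way we move $x'$ to $x'-a$. Finally, $E_b(x'-x)$ maps $x-a$ to a vector $x'-a+kb$, and comparing values of $q$ gives $k=0$.
\end{proof}

\begin{definition}\label{def:wall}
Let $\Lambda=\langle e,f\rangle\oplus L$ be a lattice, with $\langle e,f\rangle$ a hyperbolic plane and $L\supset U^3$. A \emph{Wall system} on $L$ consists of a group $G$ acting on $V$ by isometries, a homomorphism $t\colon L\to G$ lifting $E_e$, and an involution $w\in G$ lifting $s_{e-f}$. We require that $T=t(L)$ and $w$ generate~$G$, and that for every root $\alpha$ of $L$ there is an involution $h_\alpha\in G$ lifting $s_\alpha$ such that
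\begin{equation}\label{eq:axioms}
h_\alpha w=wh_\alpha,\qquad h_\alpha t(v)h_\alpha=t(s_\alpha v)\ \text{ for all } v\in L,\qquad \bigl(wh_\alpha t(\alpha)\bigr)^3=1 .
\end{equation}
\end{definition}

\subsection{}\label{ssec:first}
Fix a Wall system and put $t'(v)=wt(v)w$, which lifts $E_f(v)$. Moving the factors $h_\alpha$ to the left in the last relation gives $h_\alpha t'(\alpha)t(-\alpha)t'(\alpha)w=1$. After conjugation by $w$ this reads
\begin{equation}\label{eq:h}
h_\alpha w=t(\alpha)\,t'(-\alpha)\,t(\alpha).
\end{equation}
In particular $h_\alpha$ is unique. It is conjugate to~$w$, because the involution $h_\alpha t(\alpha)$ is conjugate to $w$ and equals $t(v)h_\alpha t(-v)$ when $(v,\alpha)=-1$.

By Lemma~\ref{lem:eichler}, $G$ is transitive on the roots and on the null vectors of~$\Lambda$. Using $T$ we see that it is also transitive on bases of hyperbolic planes. Let $H\subset G$ be generated by the~$h_\alpha$, let $P=TH$, and let $K$ be the kernel of the action on~$V$. An element of $P$ that fixes $f$ lies in~$H$. Hence $K\cap P$ commutes with $T$ and~$w$, so it is central.

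\begin{proposition}\label{prop:stab}
The stabilizer of $e$ in $G$ is~$P$. In particular, $K$ is central and contained in~$H$.
\end{proposition}

\begin{proof}
Let $o\in G/P$ be the base point, and define $\pi(go)=ge$. We have to show that $\pi^{-1}(e)=\{o\}$.

\emph{Step 1: if $u$ is a null vector of $L$ and $v\in L\cap u^\perp$, then $t(v)$ fixes $t'(u)o$.} By Lemma~\ref{lem:eichler}, $u$ lies in a hyperbolic plane whose complement in $L$ contains~$U^2$. So $L\cap u^\perp$ is spanned by roots $\alpha$ for which $\alpha+u$ is also a root. For such~$\alpha$, \eqref{eq:h} gives
\[
h_{\alpha+u}w=t(u+\alpha)\,t'(-u)\,t(-\alpha)\cdot h_\alpha w\cdot t(u)=t(u+\alpha)\cdot t'(-u)\,t(-\alpha)\,t'(u)\cdot h_\alpha w .
\]
Therefore $t'(-u)t(-\alpha)t'(u)\in P$.

\emph{Step 2: a covering of graphs.} Make the null vectors of $\Lambda$ into a graph whose edges are the null pairs. The neighbours of $e$ are the vectors $ke-u$ with $k\in\Z$ and $u$ a null vector of~$L$. Let $\mathcal N\subset G/P$ be the set of points $t(v)t'(u)o$, with $v\in L$ and $u$ a null vector of~$L$. Such a point lies over $(1+(u,v))e-u$. By Step~1, $\pi$ maps $\mathcal N$ bijectively to the set of neighbours of~$e$.

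As $\mathcal N$ is stable under~$P$, we may declare $g\mathcal N$ to be the set of neighbours of~$go$. This relation is symmetric, since $g^{-1}o=t'(-u)o\in\mathcal N$ for $g=t(v)t'(u)$. Thus $\pi$ is a $G$-equivariant covering of graphs.

Every triangle given by a null triple lifts to closed triangles. Indeed, using $G$ and then $T$ we reduce to the triple $e$, $e-u_1$, $e-u_2$ with $u_1,u_2$ a null pair in~$L$, and to the lift through~$o$. The points $t'(u_1)o$ and $t'(u_2)o$ are adjacent because $u_2-u_1$ is a null vector.

By a theorem of Maazen~\cite{Maazen}, the simplicial complex of partial bases of $\Z^n$ is $(n-2)$-connected. So the graph on the primitive vectors of a null sublattice is connected if the rank is at least~$2$, and $\pi$ is trivial over it if the rank is at least~$3$. In that case we call the components of its preimage \emph{sheets}.

\emph{Step 3: two sheets.} Choose a null sublattice $F_0\subset L$ of rank~$3$, and let $F=\Z e\oplus F_0$. Let $\tilde F$ be the sheet over $F$ that contains~$o$, and let $\tilde F_0$ be its part over~$F_0$. As $T$ preserves $F$ and fixes~$o$, it preserves~$\tilde F$.

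We claim that $w$ preserves~$\tilde F_0$. It permutes the sheets over~$F_0$, so it suffices to find a fixed point. Take a primitive $u\in F_0$ and a null vector $y$ of $L$ with $(u,y)=1$. The point of $\tilde F_0$ over $u$ is $\tilde u=t(y)t'(-u)o$. Since $u+y$ is a root, \eqref{eq:h} gives $wo=t(u+y)t'(-u-y)o$, and hence
\[
w\tilde u=t'(y)\,t(-u)\,wo=t'(y)\,t(y)\,t'(-y)\,t'(-u)\,o .
\]
The element $t(-y)t'(y)t(y)t'(-y)$ lies in $P$ by Step~1. It lies in $K$ because $E_e(y)=E_y(-e)$ and $E_f(y)=E_y(-f)$ commute. It is therefore central and acts trivially on $G/P$. So $w\tilde u=\tilde u$.

\emph{Step 4: conclusion.} Let $Y\subset G/P$ be the set of points that have a neighbour in~$\tilde F$. Let $\tilde x\in Y$ be adjacent to $\tilde u\in\tilde F$, with images $x$ and~$u$. Choose $x'\in\Lambda$ with $(x,x')=1$ and $(u,x')=0$, and let $F'=F\cap\langle x,x'\rangle^\perp$. Then $F'$ has rank at least~$2$, contains~$u$, and contains a primitive vector $v$ of~$F_0$. Moreover $\Z x\oplus F'$ is a null sublattice. The sheet over it that contains $\tilde x$ also contains~$\tilde u$, so it agrees with $\tilde F$ over~$F'$. Hence $\tilde x$ is adjacent to the point of $\tilde F_0$ over~$v$.

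Thus $Y$ is also the set of points with a neighbour in~$\tilde F_0$. By Step~3 it is stable under $T$ and~$w$, so $Y=G/P$. If now $\pi(\tilde x)=e$ and $\tilde u\in\tilde F$ is adjacent to~$\tilde x$, then $\tilde x$ and $o$ are neighbours of $\tilde u$ with the same image. Therefore $\tilde x=o$.
\end{proof}

\subsection{}\label{ssec:lifts}
Extend $t$ to $\Lambda\cap e^\perp$ by $t(e)=1$. Then $pt(v)p^{-1}=t(pv)$ for $p\in P$. By the proposition, the rule $t_{ge}(gv)=gt(v)g^{-1}$ defines, for every null vector $u$ of~$\Lambda$, a homomorphism $t_u\colon\Lambda\cap u^\perp\to G$ that lifts~$E_u$. These satisfy $gt_u(v)g^{-1}=t_{gu}(gv)$ for all $g\in G$.

\begin{lemma}\label{lem:lifts}
\textup{(i)} For a null pair $u,v$ in $\Lambda$, the element $t_u(v)$ depends only on the isometry $E_u(v)$.

\textup{(ii)} For a root $\beta$ of $\Lambda$, there is a unique conjugate $d_\beta$ of $w$ that lifts $s_\beta$.
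\end{lemma}

\begin{proof}
(i) Moving $u$ to $e$ and applying Lemma~\ref{lem:eichler} to~$L$, we find $y,z\in\Lambda$ orthogonal to $u$ and $v$ with $(y,z)=-1$. The commutator $t_v(y)t_u(z)t_v(-y)t_u(-z)$ equals $t_u(v)$ if we combine its first three factors, and $t_v(-u)$ if we combine its last three. So $t_u(v)=t_v(-u)$. As also $t_u(v+u)=t_u(v)$, this element depends only on $u\wedge v$, which is determined by $E_u(v)$.

(ii) We have to show that if $g(e-f)=\pm(e-f)$ then $g$ commutes with~$w$. Multiplying by~$w$, we may assume the sign is~$+$. Apply Lemma~\ref{lem:eichler} to $N=\Z(e+f)\oplus L$, two planes in~$L$, and the vectors $e$ and~$ge$. By~\ref{ssec:lifts} the transvections involved have lifts that commute with~$w$. So we may assume that $g$ fixes $e$ and~$f$. Then $g\in H$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $U_1\oplus U_2\oplus U_3\subset L$ be a sum of hyperbolic planes, with $U_1=\langle a,b\rangle$. Then $K$ is generated by an element $c$ with $c^2=1$, namely
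\[
c=\bigl(t(a)\,t'(b)\,t(a)\bigr)^4=\bigl(t(a+b)\,t'(a+b)\,t(a+b)\bigr)^2 .
\]
\end{proposition}

\begin{proof}
We first reduce to the case where $L$ has rank~$6$. If the rank is larger, choose $\xi\in V$ orthogonal to $e$, $f$ and the~$U_i$, with $(\xi,L)=\Z$. Let $L'=L\cap\xi^\perp$. The subgroup $G'$ generated by $t(L')$ and $w$ is a Wall system on~$L'$, and by induction it suffices to show that $K\subset G'$.

For $h\in H$ we have $h\xi-\xi\in L$. The map $\iota(h)=t(h\xi-\xi)\,h$ is a homomorphism $H\to P$ that is the identity on~$K$. Let $\alpha$ be a root of $L$ and choose $v\in L$ with $(v,\alpha)=(\xi,\alpha)$. Then $\iota(h_\alpha)=t(-v)h_\alpha t(v)=d_\beta$, where $\beta=\alpha+(\xi,\alpha)e$. So $K$ lies in the group generated by the $d_\beta$, with $\beta$ a root of the lattice
\[
L_\xi=\{v+(\xi,v)e \mid v\in L\}\subset\Lambda\cap(\xi+f)^\perp .
\]
By Lemma~\ref{lem:eichler} there is a $g\in G$ with $g(\xi+f)=\xi$. It maps the roots of $L_\xi$ to roots of $\langle e,f\rangle\oplus L'$. As $G'$ is transitive on the latter, $gd_\beta g^{-1}\in G'$ by Lemma~\ref{lem:lifts}(ii). Hence $K=gKg^{-1}\subset G'$.

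Now let $L=U_1\oplus U_2\oplus U_3$. Some element of $G$ maps $\langle e,f\rangle$ to~$U_3$, and hence maps $L$ to $\Lambda_1=\langle e,f\rangle\oplus U_1\oplus U_2$. Since $K\subset H$ is central, it lies in the group generated by the $d_\beta$ with $\beta$ a root of~$\Lambda_1$. Write $\eps_{ij}=\eps_i\wedge\eps_j$, and identify $\Lambda_1$ with $\bigwedge^2\Z^4$, with the wedge product as its form, in such a way that
\[
e=\eps_{13},\qquad f=\eps_{24},\qquad a=-\eps_{14},\qquad b=\eps_{23}.
\]
For $\{i,j,k,l\}=\{1,2,3,4\}$ the elementary matrix $e_{ij}\in\SL_4(\Z)$ acts as $E_{\eps_{ik}}(\pm\eps_{il})$. Let $x_{ij}\in G$ be its lift given by Lemma~\ref{lem:lifts}(i). For instance,
\[
x_{12}=t(a),\qquad x_{21}=t'(-b),\qquad x_{34}=t(-b),\qquad x_{43}=t'(a).
\]
These lifts are compatible with conjugation, so commuting elementary matrices have commuting lifts. Further, $e_{ij}e_{jk}e_{ij}^{-1}=e_{ik}e_{jk}$, and both factors on the right are of the form $E_u(v)$ with $u=\eps_{ij}$. Hence $x_{ij}x_{jk}x_{ij}^{-1}=x_{ik}x_{jk}$. We obtain a homomorphism from the Steinberg group $\St_4(\Z)$ to~$G$. Let $R$ be its image.

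The twelve elements $x_{ij}$ correspond to the twelve orthogonal pairs of basis vectors. As $w$ permutes the basis vectors, it normalizes~$R$. By Lemma~\ref{lem:eichler}, $R$ is transitive on the roots of~$\Lambda_1$, so the corresponding $d_\beta$ lie in~$Rw$. Taking determinants we find $K\subset R$.

Put $w_{ij}=x_{ij}x_{ji}^{-1}x_{ij}$. By \cite{Milnor}, Theorem~10.1, the kernel of $\St_4(\Z)\to\SL_4(\Z)$ has order~$2$ and is generated by~$w_{12}^4$. The kernel of the action of $\SL_4(\Z)$ on $\Lambda_1$ is $\{\pm1\}$, and $(w_{12}w_{34})^2$ maps to~$-1$. So these two elements generate~$K$. Since $x_{12},x_{21}$ commute with $x_{34},x_{43}$, in $G$ we have
\[
w_{12}w_{34}=t(a-b)\,t'(b-a)\,t(a-b)=h_{a-b}w,\qquad w_{12}w_{34}^{-1}=t(a+b)\,t'(a+b)\,t(a+b).
\]
The first element has square~$1$. Hence $K$ is generated by $w_{12}^4$, and this is the square of the second.
\end{proof}

\section{Dehn twists on a stabilized manifold}

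\subsection{}\label{ssec:twists}
We use the following facts about the Dehn twist along a $(-2)$-sphere; see~\cite{Seidel}. It is supported near the sphere, acts on homology as the reflection, and has order~$2$ in the smooth mapping class group. If two spheres meet transversally in a single point, the product of their twists has order~$3$. In $S^2\times S^2$ the twist along the antidiagonal is isotopic to the exchange of the factors. By reversing the orientation we get twists along $(+2)$-spheres, with the corresponding properties. The twist along the diagonal is isotopic to $(p,p')\mapsto(-p',-p)$.

Let $X^+=X\#(S^2\times S^2)$ and $L=L(X)$. We take $V=H_2(DX\#(S^2\times S^2);\Q)$, with the form $(x,y)=-x\cdot y$. The group $H_2(X)$ is torsion-free and $DX$ retracts onto~$X$, so $L$ is a lattice in~$V$. Let $e$ and $f$ be the two factors of $S^2\times S^2$. Let $w,w^+\in\Mod(X^+)$ be the twists along the antidiagonal and the diagonal.

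\subsection{}\label{ssec:push}
We recall Wall's diffeomorphisms, in a form that makes them canonical. The manifold $X^+$ is obtained by surgery on a standard circle $C$ in a ball $B\subset X$, and $e$ is a meridian sphere of~$C$. Remove from $X$ a small open ball around a point of~$C$. This leaves a manifold $X^\circ$ containing an arc $I=C\cap X^\circ$.

Let $\mathrm{Emb}$ be the space of embedded arcs in $X^\circ$ that agree with $I$ near the end points. By a theorem of Dax (see \cite{Gabai}, \cite{KT}), the map $\pi_1\mathrm{Emb}\to\pi_2X^\circ$ is surjective, and its kernel is a quotient of the free abelian group on $\pi_1X^\circ\setminus\{1\}$. In our case this gives $\pi_1\mathrm{Emb}=H_2(X)$. The normal framings of an arc form a copy of $\Omega\SO(3)$, whose two components are simply connected, and a loop of class $v$ interchanges the components if and only if $w_2(v)\neq0$. So the space of framed arcs has fundamental group~$L$.

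Extend a loop of framed arcs to an ambient isotopy of~$X^\circ$. The final diffeomorphism is the identity near $I$ and near $\partial X^\circ$, so it extends by the identity to~$X^+$. This defines a homomorphism
\[
t\colon L\to\Mod(X^+).
\]
By construction, $ht(v)h^{-1}=t(h_*v)$ for every diffeomorphism $h$ of $X$ supported outside~$B$.

If $I$ moves in a loop of class $v\in H_2(X)$, a surface disjoint from $C$ picks up a meridian sphere each time the arc crosses it. For a suitable orientation of $I$, its class $x$ is thus changed into $x-(x,v)e$. An isometry of $V$ is determined by its restriction to~$e^\perp$, so $t(v)$ acts as $E_e(v)$.

\subsection{}\label{ssec:tubes}
Let $S\subset X\setminus B$ be an oriented admissible sphere. We write $S\#(\pm e)$ and $S\#(\pm f)$ for the spheres obtained by tubing $S$ to a factor of $S^2\times S^2$ with the indicated orientation. The complement of $S$ and a factor is simply connected, so their isotopy classes do not depend on the tube. Each of them can be taken to meet the antidiagonal transversally in one point, and likewise the diagonal.

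\begin{lemma}\label{lem:tube}
Let $\alpha$ be the class of $S$ and $h\in\Mod(X^+)$ the twist along~$S$. If $S\cdot S=-2$, the twist along $S\#(\pm e)$ is $ht(\pm\alpha)$. If $S\cdot S=2$, it is $ht(\mp\alpha)$.
\end{lemma}

\begin{proof}
The meridian sphere bounds a ball in~$X^\circ$, so there is an ambient isotopy $g_s$ of $X^\circ$ with $g_1(S)=S\#(\pm e)$. The arcs $I$ and $g_1^{-1}(I)$ lie in the simply connected $4$-manifold $X^\circ\setminus S$. Hence there is an ambient isotopy $k_s$, supported away from~$S$, that carries the first to the second. Then $g_sk_s$ moves $I$ in a loop, say of class~$v$, and it carries $S$ to $S\#(\pm e)$. By~\ref{ssec:push} we have $(\alpha,v)=\mp1$.

Every class orthogonal to $\alpha$ comes from $\pi_2(X^\circ\setminus S)$, so by changing $k_s$ we can add any such class to~$v$. As $(\alpha,L)=\Z$, we can arrange that $v\in L$. Then $t(v)$ maps $S$ to $S\#(\pm e)$, and the twist along this sphere is $t(v)ht(-v)=ht(s_\alpha v-v)$. This gives the stated formulas.
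\end{proof}

\begin{proposition}\label{prop:geom}
\textup{(i)} The twist along an admissible $(-2)$-sphere of $X$ of class $\alpha$ satisfies the relations \eqref{eq:axioms} in $\Mod(X^+)$, and hence is given by~\eqref{eq:h}.

\textup{(ii)} Assume that $L$ is spanned by classes of admissible $(-2)$-spheres. If $\beta$ is the class of an admissible $(+2)$-sphere of~$X$, then $\bigl(t(\beta)t'(\beta)t(\beta)\bigr)^2=1$.
\end{proposition}

\begin{proof}
(i) The twist commutes with $w$ because the supports are disjoint. The second relation was noted in~\ref{ssec:push}. The third holds by Lemma~\ref{lem:tube}, because $S\#e$ meets the antidiagonal in one point.

(ii) Let $S$ be an admissible $(-2)$-sphere of class $\alpha$. By \ref{ssec:twists} and~\ref{ssec:tubes}, the spheres $w^+(S\#e)$ and $w(S\#(-e))$ are both isotopic to $S\#(-f)$. Lemma~\ref{lem:tube} then gives $w^+t(\alpha)w^+=t'(-\alpha)$. By additivity, $w^+t(v)w^+=t'(-v)$ for all $v\in L$.

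Let $h$ be the twist along the $(+2)$-sphere. As in~(i), it commutes with~$w^+$, it inverts $t(\beta)$, and $(w^+ht(\beta))^3=1$. The computation that led to~\eqref{eq:h} now gives
\[
hw^+=t(\beta)\cdot w^+t(-\beta)w^+\cdot t(\beta)=t(\beta)\,t'(\beta)\,t(\beta),
\]
and the left side has square~$1$.
\end{proof}

\subsection{}\label{ssec:spin}
Assume $b^+(X)\geq 3$. Consider the space of bases of maximal subspaces of $V\otimes\mathbb{R}$ on which the intersection form is positive definite. Each of its two components has fundamental group $\Z/2$. Fix one, and let $\tilde O$ be the group of lifts to its double cover of the isometries that preserve it. This is a central extension by $\{\pm1\}$ of a subgroup of the orthogonal group.

If $\alpha\cdot\alpha=-2$, the bases orthogonal to $\alpha$ form a connected subspace of our component. Let $\tilde s_\alpha\in\tilde O$ be the lift of $s_\alpha$ that fixes its preimage pointwise. Then $\tilde s_\alpha^2=1$ and $g\tilde s_\alpha g^{-1}=\tilde s_{g\alpha}$. If $s_{\alpha_1}\cdots s_{\alpha_k}=1$ then $\tilde s_{\alpha_1}\cdots\tilde s_{\alpha_k}=\pm1$, and we say that the \emph{spin number is even} if the sign is~$+$. When $\partial X$ is empty or a rational homology sphere, this agrees with the definition in \cite{KLMM3}; see \cite{ME}, Definition~2.1.

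\section{Proofs of the main results}

\subsection{} \emph{Proof of the Main Theorem.}
We start with~(3). By Proposition~\ref{prop:geom}(i), $t$ and $w$ generate a Wall system in $\Mod(X^+)$, and the twist along any admissible $(-2)$-sphere of class $\alpha$ equals~$h_\alpha$.

There is also a Wall system in~$\tilde O$. It is generated by $\tilde s_{e-f}$ and the elements $\tilde t(v)$, $v\in L$, where $\tilde t$ is the continuous homomorphism on $L\otimes\mathbb R$ that lifts~$E_e$. The relations~\eqref{eq:axioms} hold for $\tilde s_\alpha$ because both kinds of lifts are compatible with conjugation; note that $\tilde s_\alpha\tilde t(\alpha)=\tilde s_{\alpha+e}$. Hence the pairs $(t(v),\tilde t(v))$ and $(w,\tilde s_{e-f})$ generate a Wall system $G\subset\Mod(X^+)\times\tilde O$. By Proposition~\ref{prop:kernel} its kernel is $\{1,c\}$.

The isometry $E_e(a)E_f(b)E_e(a)$ rotates the positive plane $\langle e+f,a+b\rangle$ through a right angle, and it fixes $\langle e,f,a,b\rangle^\perp$. So the second component of $c$ is~$-1$. Now $(\varphi,\pm1)$ lies in the kernel, with the sign given by the spin number. It follows that $\varphi^2=1$ in $\Mod(X^+)$, and that $\varphi=1$ if the spin number is even.

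For (2), let $X_1=X^+$, and write $a,b$ for the two factors of the new summand. Then $L(X_1)\supset U^3$. The antidiagonal is an admissible sphere in~$X_1$. By \ref{ssec:push} and Lemma~\ref{lem:eichler}, $\Mod(X_1)$ is transitive on the roots of $L(X_1)$, so all of them are classes of admissible spheres. As before we get a Wall system in $\Mod(X_1^+)$ whose kernel contains~$\varphi$. The diagonal is an admissible $(+2)$-sphere in $X_1$ of class $a+b$. By Propositions \ref{prop:kernel} and~\ref{prop:geom}(ii) the kernel is trivial.

For (1), apply (2) to $X\#2(S^2\times S^2)$. \qed

\subsection{} \emph{Proof of the Corollary.}
The Milnor fibre is simply connected, has connected boundary, and has an even intersection form. The monodromy group is generated by the twists along the vanishing spheres, and it permutes their isotopy classes transitively because the discriminant is irreducible. As the singularity deforms to~$A_2$, every vanishing sphere meets another one transversally in one point. It is therefore admissible.

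The condition $b^+(M)\geq2$ says that the singularity is not simple, simple elliptic or a cusp. For such singularities, $H_2(M)\supset U^2$ and the vanishing classes are exactly the $\alpha$ with $\alpha\cdot\alpha=-2$ and $\alpha\cdot H_2(M)=\Z$; see Ebeling~\cite{Ebeling}. Now apply parts (2) and (3) of the Main Theorem. \qed

\section{Boundary twists, and the need for a second stabilization}

The upper bounds given by the Corollary can be made explicit for weighted homogeneous singularities, and the first interesting example shows that they are attained.

\subsection{}
Suppose the singularity is weighted homogeneous of degree~$d$, with weights $w_1,w_2,w_3$ whose greatest common divisor is~$1$. Assume that it is not simple and that its link is a rational homology sphere. The circle action on the link defines a boundary twist $\tau\in\Mod(M)$. It is homologically trivial, and it is the $d$-th power of the Milnor monodromy (\cite{KLMM1}, Proposition~2.14). So $\tau$ is always trivial after two stabilizations.

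By \cite{ME}, Theorem~1.4, the spin number of $\tau$ has the parity of the sum of the positive numbers $d-\sum k_iw_i$, taken over $k\in\Z_{>0}^3$. For $x^2+y^3+z^{6n+1}$ this sum is $3n^2-2n$, and $H_2(M)$ is even unimodular of signature $(2n,10n)$. Hence for $n\geq2$ one stabilization kills~$\tau^2$, and for even $n$ it kills~$\tau$.

\begin{proposition}
For $x^2+y^3+z^7$ the boundary twist is nontrivial after one stabilization.
\end{proposition}

This is a consequence of Lin's theorem~\cite{Lin} that the twist along the neck of $K3\#K3$ is nontrivial after one stabilization. Related examples are given in~\cite{KMT}.

\begin{proof}
The minimal resolution of the closure of $\{x^2+y^3+z^7=1\}$ in $\mathbb{P}(1,21,14,6)$ is a $K3$ surface. It is the union of $M$ and a star-shaped plumbing~$N$. The circle action on $\partial M$ extends to~$N$; it fixes the central sphere and rotates its normal bundle with weight~$\pm1$. Remove an invariant ball around a general point of this sphere. The action on the boundary of the ball represents the generator of $\pi_1\SO(4)$. The circle action gives an isotopy between the twists along the two boundary components of the punctured plumbing. If we form $K3\#K3$ at this ball, $\tau$ thus becomes the twist along the neck, and Lin's theorem applies.
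\end{proof}

\end{document}
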